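\documentclass[leqno,11pt]{scrartcl}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the convergence rate estimate for Trotter product approximations of non-autonomous Cauchy problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
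\maketitle

\begin{abstract}
Neidhardt, Stephan and Zagrebnov proved that the Trotter products for the equation $\dot u=-Au-B(t)u$ in a Banach space converge in the operator norm at the rate $O(n^{-(\beta-\alpha)})$. Here $A$ generates a holomorphic semigroup, $B(t)$ is dominated by $A^\alpha$, and $\beta$ is a H\"older exponent in time. We give a short proof of this theorem. The partial Trotter products satisfy a version of the Duhamel equation in which the times are rounded up to the grid. We subtract the two equations and apply Gronwall's lemma. The argument needs no commutator estimate, and it shows that the stability hypothesis of the theorem is superfluous. A few more lines give the rate $O(n^{-\gamma})$ for every $\gamma<\beta$. No exponent larger than $\beta$ is possible.
\end{abstract}

\noindent Primary 34G10, 47D06; Secondary 47A55.

\tableofcontents

\section{Introduction}\label{sec:1}

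Trotter's formula \cite{Trotter} builds the semigroup of a sum of generators from the semigroups of the summands. In general it converges only strongly. Error bounds in the operator norm were found by Ichinose and Tamura \cite{IT} for time-dependent self-adjoint perturbations in a Hilbert space, and by Cachia and Zagrebnov \cite{CZ} for time-independent perturbations in a Banach space. Neidhardt, Stephan and Zagrebnov \cite{NSZ} treated the non-autonomous Cauchy problem
\begin{equation}\label{eq:cp}
 \dot u(t)=-Au(t)-B(t)u(t),\qquad u(s)=u_s\in X,\qquad 0<s\le t\le T,
\end{equation}
in a separable Banach space $X$. The purpose of this paper is a simpler proof of their rate estimate.

Put $\cI=[0,T]$ and $\Delta=\{(t,s):0<s\le t\le T\}$. We call $A$, rather than $-A$, the generator of $S(\tau):=e^{-\tau A}$. The \emph{Trotter product approximation} for \eqref{eq:cp} is
\begin{equation}\label{eq:Un}
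 U_n(t,s):=G_n\cdots G_2G_1,\qquad G_j:=e^{-hB(t_j)}S(h),\qquad h:=\frac{t-s}{n},\quad t_j:=s+jh .
\end{equation}
We use the hypotheses of \cite{NSZ} with their original labels. Condition (A2) of that paper follows from (A3) and (A4) and is left out.

\begin{assump}\label{ass}
Let $0<\alpha<\beta<1$.
\begin{itemize}
\item[(A1)] $A$ generates a bounded holomorphic semigroup on $X$, and $0\in\varrho(A)$.
\item[(A3)] $\dom(A^\alpha)\subset\dom(B(t))$ for a.e.\ $t$, and $\esssup_{t\in\cI}\|B(t)A^{-\alpha}\|<\infty$.
\item[(A4)] Each $B(t)$ is a generator, and $\|e^{-\tau B(t)}\|\le M_Be^{\omega\tau}$ with $M_B,\omega$ independent of $t$. For $\xi>\omega$ and $x\in X$ the map $t\mapsto(B(t)+\xi)^{-1}x$ is strongly measurable.
\item[(A5)] $\dom(A^*)\subset\dom(B(t)^*)$ for a.e.\ $t$, and $\esssup_{t\in\cI}\|B(t)^*(A^*)^{-1}\|<\infty$.
\item[(A6)] $\|A^{-1}(B(t)-B(s))A^{-\alpha}\|\le L_\beta|t-s|^\beta$ for some $L_\beta$ and a.e.\ $t,s\in\cI$.
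\end{itemize}
\end{assump}

In \cite{NSZ} the \emph{solution operator} of \eqref{eq:cp} is defined by means of a semigroup on $L^p(\cI,X)$, see Definition \ref{def:sol}. Our first statement is the existence theorem \cite[Theorem 1.2]{NSZ}, together with the usual Duhamel equation. It is standard perturbation theory, and we prove it only to keep the paper self-contained.

\begin{thm}\label{thm:ex}
Assume (A1), (A3) and (A4). Then \eqref{eq:cp} has exactly one solution operator $U$. It is uniformly bounded and, for $(t,\sigma)\in\Delta$, it satisfies
\begin{equation}\label{eq:duh}
 U(t,\sigma)=S(t-\sigma)-\int_\sigma^tU(t,r)K(r,\sigma)\,dr,\qquad K(r,\sigma):=B(r)S(r-\sigma).
\end{equation}
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:main}
Under Assumption \ref{ass} there is a constant $C$ such that
\begin{equation*}
 \esssup_{(t,s)\in\Delta}\|U_n(t,s)-U(t,s)\|\le\frac{C}{n^{\beta-\alpha}},\qquad n=1,2,\dots
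\end{equation*}
\end{thm}

This is \cite[Theorems 1.4 and 7.10]{NSZ}, with one hypothesis fewer. There the family $B(\cdot)$ is also required to be \emph{$A$-stable}, which means that $\sup_n\esssup_\Delta\|U_n(t,s)\|<\infty$. Sharpening one inequality in the proof improves the rate as well.

\begin{thm}\label{thm:better}
Under Assumption \ref{ass}, the exponent $\beta-\alpha$ in Theorem \ref{thm:main} can be replaced by any $\gamma\in(0,\beta)$, with $C$ depending on $\gamma$.
\end{thm}

Let us compare the two proofs of Theorem \ref{thm:main}. The proof in \cite{NSZ} adapts the method of \cite{CZ} to semigroups on $L^p(\cI,X)$, and expands the error into a telescopic sum of one-step errors. It needs a smoothing estimate for the exact evolution, another for the Trotter products, and three weighted estimates of the one-step error \cite[Lemmata 7.4--7.7]{NSZ}. The last of these comes from splitting a commutator expression into five terms. The resulting sums are then estimated, and the bound is carried back to $X$.

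Here we stay in $X$ and never estimate the one-step error. The partial products $G_n\cdots G_{k+1}$ form a step function which solves an equation of the form \eqref{eq:duh} \emph{exactly}, with a kernel $K_h$ in place of $K$. It therefore suffices to compare two explicit kernels, and this takes one three-term identity. When the two equations are subtracted, the Trotter products occur only inside the unknown error. Hence neither stability nor smoothing has to be known for them.

Several ingredients come from earlier work. Writing a splitting scheme as an integral equation with rounded times is a known device in numerical analysis. Cox and van Neerven \cite{CvN1,CvN2} use it for stochastic parabolic equations, where the rates depend on the regularity of the initial value. The combination of a discrete variation-of-constants formula with Gronwall's lemma is routine for exponential integrators \cite{HO}. The summation identity behind Lemma \ref{lem:disc} occurs already in \cite{CZ} and in \cite[Lemma 7.5]{NSZ}, where it serves to prove the smoothing estimate for the products. Our contribution is to use it as the equation for the error, together with the kernel estimate of Lemma \ref{lem:ker}. We know of no earlier proof of Theorem \ref{thm:main} other than that of \cite{NSZ}, and of no earlier improvement of its rate under the same hypotheses. For the wider subject see the survey \cite{Survey} and the monograph \cite{ZNI}.\footnote{Statement numbers and the comparison above refer to the arXiv version of \cite{NSZ}. We have not had access to the journal version or to the text of \cite{ZNI}.}

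More is known for non-negative self-adjoint operators in a Hilbert space, under a stronger continuity condition than (A6). The rate is $O(\ln(n)/n)$ if $A^{-\alpha}B(\cdot)A^{-\alpha}$ is Lipschitz continuous \cite{IT}, and $O(n^{-\beta})$ if this function is H\"older continuous with exponent $\beta>2\alpha-1$ \cite{Hilbert}. We make no claim about the endpoint $\gamma=\beta$ in Theorem \ref{thm:better}.

The plan is as follows. In \S\ref{sec:2} we collect standard estimates, and in \S\ref{sec:3} we prove Theorem \ref{thm:ex}. A reader who takes \eqref{eq:duh} as the definition of $U$ may skip \S\ref{sec:3}. Theorem \ref{thm:main} is proved in \S\ref{sec:4.1} and \S\ref{sec:4.2}, and Theorem \ref{thm:better} in \S\ref{sec:4.3}. The example in \S\ref{sec:5} excludes exponents larger than $\beta$. The Appendix contains Gronwall's lemma.

\section{Facts from the theory of semigroups}\label{sec:2}

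We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $A$, $T$, the constants in Assumption \ref{ass} and the exponents in use. In particular $C$ never depends on $n$ or on the time variables. Integrals of operator-valued functions are taken in the strong sense. Since $X$ is separable, the norm of a strongly measurable operator-valued function is measurable.

\subsection{Fractional powers}

\begin{prop}[{\cite[Theorems 2.6.8, 2.6.10 and 2.6.13]{Pazy}}]
Assume (A1). For $\tau>0$ and $\theta\ge0$ the operator $S(\tau)$ maps $X$ into $\dom(A^\theta)$ and commutes with $A^\theta$, and the powers of $A$ obey the law of exponents on its range. Moreover,
\begin{align}
 \|A^\theta S(\tau)\|&\lesssim\tau^{-\theta}, &&\theta\ge0,\label{eq:hol}\\
 \|A^{-\theta}y\|&\lesssim\|y\|^{1-\theta}\,\|A^{-1}y\|^{\theta}, &&0<\theta<1,\quad y\in X.\label{eq:mom}
\end{align}
\end{prop}

Estimate \eqref{eq:mom} is the moment inequality for $A^{1-\theta}$, applied to the vector $A^{-1}y$. If $\rho>0$, $\rho'\ge0$ and $|\rho-\rho'|\le h$, then
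\begin{equation}\label{eq:shift}
 \|S(\rho)-S(\rho')\|\lesssim\min\{1,h/\rho\}\le(h/\rho)^\gamma,\qquad 0\le\gamma\le1 .
\end{equation}
For $\rho\le2h$ this holds because $S$ is bounded. For $\rho>2h$ one integrates $\|AS(\tau)\|\lesssim1/\rho$ between $\rho$ and $\rho'$. We also need Euler's Beta integral
\begin{equation}\label{eq:beta}
 \int_\sigma^t(t-r)^{-a}(r-\sigma)^{-b}\,dr=\mathrm B(1-a,1-b)\,(t-\sigma)^{1-a-b},\qquad a,b<1 .
\end{equation}

\subsection{The perturbation}\label{sec:2.2}

There is a set $\cJ\subset\cI$ of full measure such that the inclusions and bounds in (A3), (A5) and (A6) hold for \emph{all} arguments in $\cJ$. Indeed, let $\cJ$ consist of those $r$ at which (A3) and (A5) hold, and for which (A6) holds with almost every second argument. For $r,r'\in\cJ$, apply the triangle inequality through a point that is admissible for both, and let this point tend to $r$.

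The family $B(\cdot)A^{-\alpha}$ is strongly measurable by (A4), since it is the strong limit of the Yosida approximations $(\xi-\xi^2(B(\cdot)+\xi)^{-1})A^{-\alpha}$ as $\xi\to\infty$. For $r\in\cJ$, $\tau>0$ and $\theta\ge0$, condition (A3) and \eqref{eq:hol} give
\begin{equation}\label{eq:BS}
 \|S(\tau)y\|\lesssim\tau^{-\theta}\|A^{-\theta}y\|,\qquad
 \|B(r)S(\tau)y\|\lesssim\tau^{-\alpha-\theta}\|A^{-\theta}y\|,\qquad y\in X.
\end{equation}
In particular $\|K(r,\sigma)\|\lesssim(r-\sigma)^{-\alpha}$. Finally, $\langle A^{-1}B(r)x,x^*\rangle=\langle x,B(r)^*(A^*)^{-1}x^*\rangle$ for $x^*\in X^*$, so that (A5) gives
\begin{equation}\label{eq:AB}
 \|A^{-1}B(r)x\|\lesssim\|x\|,\qquad x\in\dom(B(r)),\quad r\in\cJ .
\end{equation}

\section{Existence and uniqueness of the solution operator}\label{sec:3}

A \emph{propagator} is a uniformly bounded, strongly continuous family $\{U(t,s)\}_{(t,s)\in\Delta}$ with $U(t,t)=I$ and $U(t,q)U(q,s)=U(t,s)$ for $s\le q\le t$. Fix $p\in[1,\infty)$. A propagator defines a strongly continuous semigroup on $L^p(\cI,X)$, its \emph{evolution semigroup} \cite{Nei}, by
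\begin{equation*}
 (\cU(\tau)f)(t)=U(t,t-\tau)f(t-\tau)\ \text{ for }t>\tau,\qquad(\cU(\tau)f)(t)=0\ \text{ for }t\le\tau .
\end{equation*}
Since $U$ is strongly continuous, it is determined by $\cU$. Let $\cU_0(\tau)=e^{-\tau\cK_0}$ be the evolution semigroup of the propagator $S(t-s)$.

Let $D_0=d/dt$ on $\{f\in W^{1,p}(\cI,X):f(0)=0\}$. Let $\cA$ and $\cB$ be the operators of multiplication by $A$ and by $B(\cdot)$, with maximal domains. Then $\dom(\cA)\subset\dom(\cB)$ by (A3). The operator $\cB$ is closed, as one sees by passing to a.e.\ convergent subsequences. Put $\cD:=\dom(D_0)\cap\dom(\cA)$.

\begin{defi}[{\cite[Definition 3.5 and \S3.2]{NSZ}}]\label{def:sol}
A propagator is a \emph{solution operator} of \eqref{eq:cp} if the generator of its evolution semigroup extends the operator $D_0+\cA+\cB$ with domain $\cD$.
\end{defi}

(That definition also asks that the problem be ``correctly posed''. This follows from the Leibniz rule and the fact that $\cD$ contains $t\mapsto tx$ for every $x\in\dom(A)$.) The next proof is the Miyadera--Voigt perturbation argument, cf.\ \cite{Voigt,RRSV}.

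\begin{proof}[Proof of Theorem \ref{thm:ex}]
(i) Consider the Banach space of uniformly bounded, strongly continuous families $W$ on $\Delta$, with the norm $\sup_\Delta e^{-\lambda(t-s)}\|W(t,s)\|$. Put $(\Phi W)(t,s)=\int_s^tW(t,r)K(r,s)\,dr$. This family is uniformly bounded. It is continuous on each $x\in\dom(A^\alpha)$ by dominated convergence, because $K(r,s)x=B(r)A^{-\alpha}S(r-s)A^\alpha x$. By density it is strongly continuous. We have $\|\Phi\|\lesssim\int_0^\infty e^{-\lambda\rho}\rho^{-\alpha}d\rho\lesssim\lambda^{\alpha-1}$. For large $\lambda$ the contraction principle therefore gives a solution $U$ of \eqref{eq:duh} in this space, and $\|U(t,s)\|\lesssim1$.

(ii) Let $s\le q\le t$. Since $K(r,q)S(q-s)=K(r,s)$ for $r>q$, equation \eqref{eq:duh} yields
\begin{equation*}
 U(t,s)=U(t,q)S(q-s)-\int_s^qU(t,r)K(r,s)\,dr .
\end{equation*}
Hence $F(s):=U(t,s)-U(t,q)U(q,s)$ satisfies $F(s)=-\int_s^qF(r)K(r,s)\,dr$. Lemma \ref{lem:gr} with $a=0$ gives $F=0$. Thus $U$ is a propagator. Let $\cU(\tau)=e^{-\tau\cK}$ be its evolution semigroup.

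(iii) We have $(\cB\,\cU_0(\rho)f)(r)=K(r,r-\rho)f(r-\rho)$ for $r>\rho>0$. So $\|\cB\,\cU_0(\rho)\|\lesssim\rho^{-\alpha}$, and \eqref{eq:duh} reads
\begin{equation*}
 \cU(\tau)=\cU_0(\tau)-\int_0^\tau\cU(\tau-\rho)\,\cB\,\cU_0(\rho)\,d\rho .
\end{equation*}
Taking Laplace transforms, and using that $\cB$ is closed, we get
\begin{equation*}
 (\lambda+\cK)^{-1}(I+Q)=(\lambda+\cK_0)^{-1},\qquad Q:=\cB(\lambda+\cK_0)^{-1},\qquad\|Q\|\lesssim\lambda^{\alpha-1}.
\end{equation*}
For large $\lambda$ the operator $I+Q$ is invertible. Hence $\dom(\cK)=\dom(\cK_0)$ and $\cK=\cK_0+\cB$. Since $\cU_0(\tau)=e^{-\tau D_0}e^{-\tau\cA}$, we have $\cK_0=D_0+\cA$ on $\cD$. So $U$ is a solution operator.

The space $\cD$ is dense and invariant under $\cU_0$, and is therefore a core for $\cK_0$ \cite[Proposition II.1.7]{EN}. As $\cB$ is $\cK_0$-bounded, $\cD$ is also a core for $\cK$. Consequently any generator that extends $D_0+\cA+\cB$ extends the generator $\cK$, and so equals it. This proves uniqueness.
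\end{proof}

\section{Convergence in the operator-norm topology}\label{sec:4}

Fix $n$ and $(t,s)\in\Delta$ with $s<t$, such that the nodes $t_1,\dots,t_n$ of \eqref{eq:Un} lie in $\cJ$. For each value of $t-s$ this excludes only a null set of $s$. For $r\in[s,t]$ let $\bar r$ be the smallest of the nodes $t_0,\dots,t_n$ that is $\ge r$. Define a step function $V$ on $[s,t]$ by
\begin{equation*}
 V(r):=G_n\cdots G_{k+1}\quad\text{if }\bar r=t_k .
\end{equation*}
Thus $V(t)=I$ and $V(s)=U_n(t,s)$. For $s\le\sigma<r\le t$ put
\begin{equation*}
 K_h(r,\sigma):=
 \begin{cases}
  e^{-(\bar r-r)B(\bar r)}B(\bar r)\,S(\bar r-\bar\sigma),&\text{if }\bar r>\bar\sigma,\\
  0,&\text{if }\bar r=\bar\sigma .
 \end{cases}
\end{equation*}

\subsection{Two lemmata}\label{sec:4.1}

The first lemma is the counterpart of \eqref{eq:duh}.

\begin{lem}\label{lem:disc}
For $s\le\sigma\le t$,
\begin{equation}\label{eq:disc}
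 V(\sigma)=S(t-\bar\sigma)-\int_\sigma^tV(r)K_h(r,\sigma)\,dr .
\end{equation}
\end{lem}

\begin{proof}
Let $\bar\sigma=t_k$ and $j>k$. Since $V(t_{j-1})=V(t_j)e^{-hB(t_j)}S(h)$, and since $S(t_j-t_k)$ maps into $\dom(B(t_j))$,
\begin{align*}
 V(t_j)S(t_j-t_k)-V(t_{j-1})S(t_{j-1}-t_k)
 &=V(t_j)\bigl(I-e^{-hB(t_j)}\bigr)S(t_j-t_k)\\
 &=\int_{t_{j-1}}^{t_j}V(r)K_h(r,\sigma)\,dr .
\end{align*}
Now sum over $j=k+1,\dots,n$.
\end{proof}

The second lemma compares the two kernels.

\begin{lem}\label{lem:ker}
Let $s\le\sigma<r\le t$ with $r\in\cJ$, and put $\rho=r-\sigma$. Then $K=K(r,\sigma)$ and $K_h=K_h(r,\sigma)$ satisfy
\begin{equation}\label{eq:ker}
 \|K\|+\|K_h\|\lesssim\rho^{-\alpha},\qquad\|A^{-1}(K-K_h)\|\lesssim(h/\rho)^\beta .
\end{equation}
\end{lem}

\begin{proof}
If $\bar r=\bar\sigma$, then $K_h=0$ and $\rho\le h$, so both claims follow from \eqref{eq:BS} and \eqref{eq:AB}.

Otherwise $\rho':=\bar r-\bar\sigma$ satisfies $|\rho-\rho'|\le h\le\rho'$. Hence $\rho\le2\rho'$, and the first claim follows from \eqref{eq:BS} and (A4). For the second claim write
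\begin{align*}
 A^{-1}(K-K_h)={}&A^{-1}\bigl(B(r)-B(\bar r)\bigr)S(\rho)+A^{-1}B(\bar r)\bigl(S(\rho)-S(\rho')\bigr)\\
 &+A^{-1}B(\bar r)\bigl(I-e^{-(\bar r-r)B(\bar r)}\bigr)S(\rho').
\end{align*}
The first term has norm $\lesssim h^\beta\rho^{-\alpha}$, by (A6) and \eqref{eq:hol}. The second has norm $\lesssim(h/\rho)^\beta$, by \eqref{eq:AB} and \eqref{eq:shift}. The third has norm $\lesssim h\|B(\bar r)S(\rho')\|\lesssim h\rho^{-\alpha}$, by \eqref{eq:AB}, (A4) and \eqref{eq:BS}. All three bounds are $\lesssim(h/\rho)^\beta$, because $\alpha<\beta<1$ and $h,\rho\le T$.
\end{proof}

\subsection{Norm convergence for propagators}\label{sec:4.2}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta:=1-\alpha/\beta$, so that $\theta\beta=\beta-\alpha$. Since $\beta<1$, we have $\alpha+\theta<1$. Inserting \eqref{eq:BS} into \eqref{eq:duh}, and using that $U$ is bounded and $\rho^{-\alpha-\theta}$ is integrable on $(0,T)$, we get
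\begin{equation}\label{eq:smooth}
 \|U(t,\sigma)y\|\lesssim(t-\sigma)^{-\theta}\|A^{-\theta}y\|,\qquad y\in X,\quad s\le\sigma<t .
\end{equation}
The rest of the proof works for any $\theta\in(0,1)$ for which \eqref{eq:smooth} holds.

Put $\gamma:=\theta\beta$ and $E(\sigma):=V(\sigma)-U(t,\sigma)$. Subtracting \eqref{eq:duh} from \eqref{eq:disc} gives, for $s\le\sigma<t$,
\begin{equation*}
 E(\sigma)=\bigl(S(t-\bar\sigma)-S(t-\sigma)\bigr)+\int_\sigma^tU(t,r)(K-K_h)(r,\sigma)\,dr-\int_\sigma^tE(r)K_h(r,\sigma)\,dr .
\end{equation*}
By \eqref{eq:shift}, the first term has norm $\lesssim h^\gamma(t-\sigma)^{-\gamma}$. By \eqref{eq:mom} and \eqref{eq:ker},
\begin{equation*}
 \|A^{-\theta}(K-K_h)(r,\sigma)\|\lesssim h^\gamma(r-\sigma)^{-\nu},\qquad\nu:=(1-\theta)\alpha+\theta\beta<1 .
\end{equation*}
So, by \eqref{eq:smooth} and \eqref{eq:beta}, the second term has norm
\begin{equation*}
 \lesssim h^\gamma\int_\sigma^t(t-r)^{-\theta}(r-\sigma)^{-\nu}\,dr
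 \lesssim h^\gamma(t-\sigma)^{(1-\theta)(1-\alpha)-\gamma}\lesssim h^\gamma(t-\sigma)^{-\gamma}.
\end{equation*}
Using \eqref{eq:ker} in the third term, we arrive at
\begin{equation*}
 \|E(\sigma)\|\lesssim h^\gamma(t-\sigma)^{-\gamma}+\int_\sigma^t\|E(r)\|\,(r-\sigma)^{-\alpha}\,dr .
\end{equation*}
The function $E$ is bounded, since $V$ takes only finitely many values. Hence Lemma \ref{lem:gr} gives $\|E(\sigma)\|\lesssim h^\gamma(t-\sigma)^{-\gamma}$. At $\sigma=s$ this is
\begin{equation}\label{eq:final}
 \|U_n(t,s)-U(t,s)\|\lesssim n^{-\theta\beta},
\end{equation}
which proves the theorem.
\end{proof}

\begin{rem}
Equation \eqref{eq:disc}, the first bound in \eqref{eq:ker} and Lemma \ref{lem:gr} with $\kappa=0$ give $\|V(\sigma)\|\lesssim1$. This uses neither (A5) nor (A6). So $A$-stability is a consequence of (A1), (A3) and (A4), and it can also be dropped from the strong convergence result \cite[Theorem 1.3]{NSZ}.
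\end{rem}

The version of the theorem for evolution semigroups, \cite[Theorem 7.8]{NSZ}, follows at once.

\begin{cor}\label{cor:Lp}
Under Assumption \ref{ass}, in the operator norm of $L^p(\cI,X)$,
\begin{equation*}
 \sup_{\tau\ge0}\bigl\|(e^{-\tau\cB/n}e^{-\tau\cK_0/n})^n-e^{-\tau(\cK_0+\cB)}\bigr\|\lesssim n^{-(\beta-\alpha)} .
\end{equation*}
\end{cor}

\begin{proof}
By (A4) and Euler's formula, $e^{-\tau B(\cdot)}$ is strongly measurable. Multiplication by it is a strongly continuous semigroup, whose resolvent is multiplication by $(B(\cdot)+\xi)^{-1}$. So this semigroup is $e^{-\tau\cB}$. The difference to be estimated therefore sends $f$ to the function that vanishes for $t\le\tau$ and equals $(U_n-U)(s+\tau,s)f(s)$ at $t=s+\tau$. For each $\tau$, estimate \eqref{eq:final} applies for a.e.\ $s$.
\end{proof}

\subsection{Improvement of the rate}\label{sec:4.3}

\begin{proof}[Proof of Theorem \ref{thm:better}]
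By \eqref{eq:final}, it suffices to prove \eqref{eq:smooth} for every $\theta\in(0,1)$. Let $r\in\cJ$, $\rho=r-\sigma>0$ and $K=K(r,\sigma)$. By \eqref{eq:BS} and \eqref{eq:AB},
\begin{equation*}
 \|Ky\|\lesssim\rho^{-\alpha-\theta}\|A^{-\theta}y\|,\qquad\|A^{-1}Ky\|\lesssim\rho^{-\theta}\|A^{-\theta}y\| .
\end{equation*}
So \eqref{eq:mom} gives $\|A^{-\theta}Ky\|\lesssim\rho^{-\mu}\|A^{-\theta}y\|$, where $\mu:=\theta+(1-\theta)\alpha\in(\alpha,1)$. Also $\|K\|\lesssim\rho^{-\alpha}\lesssim\rho^{-\mu}$. For the norm $\|y\|_\varepsilon:=\|A^{-\theta}y\|+\varepsilon\|y\|$ we thus have $\|Ky\|_\varepsilon\lesssim\rho^{-\mu}\|y\|_\varepsilon$, uniformly in $\varepsilon>0$.

For each $\varepsilon$ the function $\varphi(\sigma):=\sup\{\|U(t,\sigma)y\|:\|y\|_\varepsilon\le1\}$ is bounded and measurable. By \eqref{eq:duh} and \eqref{eq:BS},
\begin{equation*}
 \varphi(\sigma)\lesssim(t-\sigma)^{-\theta}+\int_\sigma^t\varphi(r)(r-\sigma)^{-\mu}\,dr .
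\end{equation*}
Lemma \ref{lem:gr} gives $\|U(t,\sigma)y\|\lesssim(t-\sigma)^{-\theta}\|y\|_\varepsilon$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ we obtain \eqref{eq:smooth}.
\end{proof}

\begin{rem}
Corollary \ref{cor:Lp} improves in the same way. If $B$ does not depend on $t$, then (A6) holds for every $\beta$, and the rate is $O(n^{-\gamma})$ for every $\gamma<1$. For contraction semigroups this may be compared with the rate $O(\ln(n)/n^{1-\alpha})$ of \cite{CZ}.
\end{rem}

\section{Example: a scalar equation}\label{sec:5}

For $X=\mathbb C$ the error of the Trotter product is governed by the error of a Riemann sum, as observed in \cite[Proposition 3.1]{Remarks}. We apply this to a Weierstrass function. Let $T=2$, $A=1$ and
\begin{equation*}
 B(t)=\sum_{k\ge0}2^{-k\beta}\bigl(1-\cos(2\pi2^kt)\bigr).
\end{equation*}
Then $B$ is bounded and non-negative, and $|B(t)-B(s)|\lesssim\sum_k2^{-k\beta}\min\{1,2^k|t-s|\}\lesssim|t-s|^\beta$. So Assumption \ref{ass} holds for every $\alpha\in(0,\beta)$.

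Take $(t,s)=(2,1)$ and $n=2^m$. The mean of $\cos(2\pi2^kt_j)$ over $j=1,\dots,n$ is $0$ for $k<m$ and $1$ for $k\ge m$. Hence
\begin{equation*}
 U(2,1)=\exp\Bigl(-1-\sum_{k\ge0}2^{-k\beta}\Bigr),\qquad U_n(2,1)=U(2,1)\exp\Bigl(\sum_{k\ge m}2^{-k\beta}\Bigr),
\end{equation*}
and so $U_n(2,1)-U(2,1)\ge U(2,1)\,n^{-\beta}$. Both $U_n$ and $U$ are continuous on $\Delta$, so the same lower bound holds for the essential supremum. Thus Theorem \ref{thm:better} fails for every $\gamma>\beta$.

\section{Appendix}\label{sec:6}

The following singular Gronwall lemma is well known, see \cite[\S7.1]{Henry}. We prove it with Bielecki's exponential weight.

\begin{lem}\label{lem:gr}
Let $\kappa,\mu\in[0,1)$, $a,b\ge0$ and $0<t-s\le T$. Let $\varphi:[s,t)\to[0,\infty)$ be bounded and measurable, with
\begin{equation*}
 \varphi(\sigma)\le a(t-\sigma)^{-\kappa}+b\int_\sigma^t\varphi(r)(r-\sigma)^{-\mu}\,dr,\qquad s\le\sigma<t .
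\end{equation*}
Then $\varphi(\sigma)\le Ca(t-\sigma)^{-\kappa}$, where $C$ depends only on $\kappa,\mu,b$ and $T$.
\end{lem}

\begin{proof}
For $\lambda>0$ the number $N:=\sup_\sigma(t-\sigma)^\kappa e^{-\lambda(t-\sigma)}\varphi(\sigma)$ is finite. Put $\delta=(1-\mu)/2$. Since $e^{-x}\le x^{-\delta}$ for $x>0$, the hypothesis and \eqref{eq:beta} give
\begin{align*}
 N&\le a+bN\sup_\sigma\,(t-\sigma)^\kappa\int_\sigma^t(t-r)^{-\kappa}(r-\sigma)^{-\mu}e^{-\lambda(r-\sigma)}\,dr\\
  &\le a+b\,\mathrm B(1-\kappa,\delta)\,(T/\lambda)^\delta N .
\end{align*}
Choose $\lambda$ so that the coefficient of $N$ on the right is at most $1/2$. Then $N\le2a$, and the claim holds with $C=2e^{\lambda T}$.
\end{proof}

\end{document}
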